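# Short proofs of the discrete systolic theorems of Colin de Verdière, Hubard and de Mesmay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière, Hubard and de Mesmay proved that systolic inequalities for Riemannian surfaces and for triangulated surfaces are equivalent, and deduced the Przytycka–Przytycki conjecture. We prove the equivalence by overlaying a grid and rounding a curve. This avoids Delaunay triangulations and gives optimal constants. We also give short proofs of the two other principal results of their paper, on pants decompositions and on embeddings of prescribed maps. In the latter, the exponent improves from 7/6 to 4/3.

## 1. Results and previous work

Surfaces are closed, connected and, unless stated otherwise, orientable. Graphs may have loops and multiple edges. A triangulation $G$ of genus $g$ with $v$ vertices has $n=2v+4g-4$ triangles and $3n/2$ edges. Its dual $G^*$ is cubic. We write $|\gamma|_G$ for the number of edges of a walk and $|\gamma|_m$ for length in a metric $m$. The *edge-width* of $G$ is the length of a shortest non-contractible closed walk. Logarithms are natural.

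The paper [CHM] contains three independent results. We take its main theorem to be the first, the two-way transfer between metrics and triangulations, together with its consequence for edge-width. We reprove all three results. We do not treat the appendices of [CHM].

### The main theorem

**Theorem 1.** *Let $S$ be a surface and let $\delta>0$.*

**(a)** *For every triangulation $G$ of $S$ with $n$ triangles, there is a Riemannian metric $m$ of area $n$ such that every closed curve $\gamma$ is homotopic to a closed walk $\gamma'$ with*
$$|\gamma'|_G\le(1+\delta)\,3^{-1/4}\,|\gamma|_m .$$

**(b)** *For every Riemannian metric $m$ on $S$ of area $A$ and every sufficiently large even $n$, there is a triangulation with $n$ triangles whose edges all have length at most*
$$(1+\delta)\,2\cdot3^{-1/4}\sqrt{A/n}.$$

Theorems 3.1 and 3.4 of [CHM] have the constants $3^{1/4}\approx1.32$ and $\sqrt{32/\pi}\approx3.19$, the latter for infinitely many $n$. Ours are about $0.76$ and $1.52$, and both are optimal.

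**Corollary 2.** *For infinitely many $g$, and all even $n$ large enough in terms of $g$, some triangulation of genus $g$ with $n$ triangles has edge-width at least*
$$0.12\sqrt{n/g}\,\log g\ \ge\ \tfrac16\sqrt{v/g}\,\log g .$$

This contains [CHM, Corollary 3.6]. It shows that Hutchinson's upper bound [Hu] is tight, as conjectured in [PP].

The difficult direction of Theorem 1 has been (b). The proof in [CHM] uses a net in general position, the strong convexity radius, the theorem of Dyer, Zhang and Möller on intrinsic Delaunay triangulations, and a curvature estimate for small balls. Kowalick, Lafont and Minemyer [KLM] treat all dimensions, using Nash's embedding theorem and a quantitative analysis of Whitney's triangulation procedure. A version with a larger constant also follows from the bi-Lipschitz equilateral models of Balacheff and Sabourau [BaS, Proposition 3.1].

Our proof of (b) needs only the existence of some smooth triangulation. The point is that triangles need not be well shaped, provided the badly shaped ones are few. The original proof of (a) was already short, and ours is of similar length. The improved constant in (b) also lets us prove Corollary 2 without citing the Buser–Sarnak theorem.

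### The other two results

Here the length of a curve is its number of crossings with $G^*$. A *pants decomposition* is a family of disjoint simple closed curves that cuts $S$ into three-holed spheres.

**Theorem 3** ([CHM, Theorem 4.1]). *Given a triangulation of genus $g\ge2$ with $n$ triangles, one can compute in $O(gn)$ time a pants decomposition whose curves each have length at most $18\sqrt{gn}$.*

Following Buser [Bu], the proof in [CHM] starts from an approximate systole. It then repeatedly shifts curves, resolves tangencies, tests contractibility and backtracks. We build one subgraph by breadth-first search and read all the curves from it. No systolic inequality is used. Parlier [Pa] recently improved the bound on the *total* length for hyperbolic surfaces, which is a different question.

A *map* is a cellularly embedded graph, up to homeomorphism. For maps $A,B$ of the same genus, let $\operatorname{cr}(A,B)$ be the least number of crossings between embeddings of $A$ and $B$ in general position. Thus $\operatorname{cr}(M,G^*)$ is the "$M$-systole" of [CHM]. Let $\mathcal S(g,n)$ be the set of cubic maps of genus $g$ with $n$ vertices.

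**Theorem 4.** *For every $K\ge4$ there is $c>0$ with the following property. Let $g$ be large, let $n$ be even with $4g-2\le n\le Kg$, and let $M$ be any map of genus $g$. Then all but a fraction $2^{-g}$ of the maps $G^*\in\mathcal S(g,n)$ satisfy*
$$\operatorname{cr}(M,G^*)>c\,g^{4/3}/\log^2 g .$$
*For these $G^*$, every embedding of $M$ in the corresponding surface of unit equilateral triangles has length at least one seventh of this bound.*

Theorems 5.2 and 5.3 of [CHM] give $n^{7/6-\varepsilon}$ along an unspecified sequence of pairs $(g,n)$, and I know of no later improvement. Theorem 4 implies both and covers every large genus. As in [CHM] and [GPY], the proof is by counting. A word encoding replaces the perturbed weights and the case analysis of parallel chords.

No result of [CHM] is used below.

## 2. Proof of Theorem 1

### Part (b): overlay a grid

Put $\eta=\delta/2$. Take a smooth triangulation of $S$, that is, one in which each closed triangle is a smoothly embedded planar triangle [Wh]. Subdivide it until the pulled-back metric is nearly constant on each triangle. After linear changes of coordinates, $S$ is tiled by finitely many Euclidean triangles $\Delta_j$, through embeddings $f_j$ satisfying
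$$|u|/(1+\eta)\le|df_j(u)|_m\le|u|$$
for all tangent vectors $u$. In particular, $\sum_j\operatorname{area}\Delta_j\le(1+\eta)^2A$. Keep these triangles fixed.

Let $\varepsilon=(1+\delta)\,2\cdot3^{-1/4}\sqrt{A/n}$. An equilateral triangle of side $\varepsilon$ has area $(1+\delta)^2A/n$. Lay an equilateral grid of side $\varepsilon$ over each $\Delta_j$, making no attempt to match the grids. This cuts $\Delta_j$ into convex cells of diameter at most $\varepsilon$, each with at most six corners. Declare all these corners to be vertices.

The cells that miss $\partial\Delta_j$ are whole grid triangles. Only $O(1/\varepsilon)$ cells remain. Triangulate each of them by joining an interior point to all vertices on its boundary, including those that come from a neighbouring grid. This creates $O(1/\varepsilon)=O(\sqrt n)$ triangles.

We now have a triangulation of $S$. Each edge is a segment in a cell, so it has $m$-length at most $\varepsilon$. For large $n$, the number of triangles is at most
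$$\Big(\frac{1+\eta}{1+\delta}\Big)^2n+O(\sqrt n)\le n .$$
This number is even. Inserting a vertex in a triangle increases it by two and creates no edge longer than $\varepsilon$, so we can make it exactly $n$. ∎

Overlaying grids is a familiar device in polyhedral approximation. See [NR], and [BW] for a related discretization.

### Part (a): round at a random threshold

As in [CHM], make every triangle equilateral. Take side length 1 and call this singular metric $m_0$.

Let $\gamma$ be a non-contractible closed curve of finite length; the other cases are trivial. At the cost of an arbitrarily small increase in length, we may assume that $\gamma$ is polygonal and crosses edges transversally, away from the vertices. We may also assume that it never leaves a triangle through the side by which it entered, since such an arc can be straightened and pushed across that side.

Let $x_1,\dots,x_k$ be the crossings in cyclic order. Let $t_i$ be the distance along the crossed edge from $x_i$ to the end lying on the left of $\gamma$. Choose a single $\theta\in(0,1)$ uniformly at random. Slide $x_i$ to the left end if $t_i<\theta$, and to the right end otherwise. Straightening each arc $x_ix_{i+1}$ in its triangle turns it into an edge or a point. This gives a closed walk $\gamma'$ homotopic to $\gamma$.

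Suppose the arc $x_ix_{i+1}$ cuts off a corner on its left. It becomes a point exactly when both ends slide left. So it becomes an edge with probability $\max(t_i,t_{i+1})$. Its length is at least $\max(t_i,t_{i+1})\sin60^\circ$. A corner on the right is symmetric, with $1-t$ in place of $t$. Summing over the arcs, some $\theta$ gives
$$|\gamma'|_G\le\tfrac2{\sqrt3}\,|\gamma|_{m_0}.\tag{1}$$

It remains to smooth $m_0$. Near a vertex of degree $d$ we have $m_0=dr^2+(d/6)^2r^2d\varphi^2$, with $\varphi$ taken modulo $2\pi$. Use $(r\cos\varphi,r\sin\varphi)$ as a chart. With a cutoff function, interpolate in a tiny disc between $m_0$ and the smooth metric $d^2\cdot(dr^2+r^2d\varphi^2)$, which dominates it. This gives a smooth metric $m_1\ge m_0$ of area at most $(1+\delta)^2\sqrt3\,n/4$.

Rescale $m_1$ to a metric $m$ of area $n$. Then $|\gamma|_{m_0}\le\frac12(1+\delta)3^{1/4}|\gamma|_m$, and (1) finishes the proof. ∎

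### Two remarks

**Non-orientable surfaces.** It is remarked in [CHM] that their transfer theorems do not need orientability. Our proof of (b) is unchanged, as is (a) for two-sided curves. For a one-sided curve, choose "left" arbitrarily at each crossing. An arc whose ends are at distances $s,t$ from its corner becomes an edge with probability at most $s+t$. Since $s+t\le2\sqrt{s^2-st+t^2}$, this is at most twice its length. We recover their constant $3^{1/4}$.

**Optimality.** Suppose a flat torus has a triangulation with edges of length at most $\ell$. Straightening edges and faces gives a map homotopic to the identity, hence onto. So $A\le n\sqrt3\,\ell^2/4$, and the constant in (b) is optimal.

For (a), let $u,w$ be unit vectors at angle $60^\circ$. Divide the equilateral grid they generate by the lattice spanned by $k(u+w)$ and $k(2w-u)$. The resulting torus has $6k^2$ triangles and edge-width $2k$. Loewner's inequality states that $\mathrm{sys}^2\le\frac2{\sqrt3}\,\mathrm{area}$ on any Riemannian torus. So every metric of area $6k^2$ has systole at most $3^{1/4}\cdot2k$, and the constant in (a) is optimal.

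## 3. Edge-width

**Proof of Corollary 2.** We use an elementary form of the congruence argument of Brooks [Br] and Buser–Sarnak [BuS].

Model the hyperbolic plane on the rays with $z>0$ on which $q=x^2+y^2-3z^2$ is negative. The region $0\le x\le y\le z$ is a compact triangle with angles $\pi/2,\pi/4,\pi/6$. The reflections in its sides send $(x,y,z)$ to
$$(-x,y,z),\qquad(y,x,z),\qquad(x,\,3z-2y,\,2z-y).$$
They generate a group $W$ of integer matrices preserving $q$. As for any triangle reflection group, the triangle is a fundamental domain.

For a prime $p\ge5$, let $\Gamma\subset W$ be the kernel of reduction modulo $p$. Its index is at most $|O_3(\mathbb F_p)|<2p^3$, and its elements have determinant 1.

The vector $(1,2,3)$ lies over the interior of the triangle and has $q=-22$. Let $w$ be in its $W$-orbit, and let $1\ne\sigma\in\Gamma$. The distance $d$ between the points $w$ and $\sigma w$ is positive, and $\sigma w-w\in p\mathbb Z^3$. Therefore
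$$44(\cosh d-1)=q(\sigma w-w)\ge p^2 .$$

Every point of the plane is within bounded distance of this orbit. So $\sigma$ moves every point by at least $2\log p-O(1)$. For large $p$, the quotient by $\Gamma$ is thus a closed orientable hyperbolic surface with systole at least $2\log p-O(1)$. Its area $4\pi(g-1)$ is $O(p^3)$, so its systole is at least $\frac23\log g-O(1)$. Also $g\to\infty$ with $p$, because the surface contains larger and larger embedded discs.

By Theorem 1(b), for all large even $n$ this surface has a triangulation of edge-width at least
$$\frac{\frac23\log g-O(1)}{(1+\delta)\,2\cdot3^{-1/4}\sqrt{4\pi g/n}}
=\frac{1-o(1)}{1+\delta}\cdot\frac{3^{1/4}}{6\sqrt\pi}\sqrt{n/g}\,\log g .$$
Finally, $3^{1/4}/(6\sqrt\pi)>0.123$, $n\ge2v$, and $0.12\sqrt2>1/6$. ∎

Better surfaces give better constants. The systole $\frac43\log g-O(1)$ of [BuS] gives $0.24$ for infinitely many $g$. The systole $\log g-12\log\log g$ of [Cai] gives $0.18$ for every large $g$.

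The upper bounds in [CHM] follow by substitution, just as they do there. A Riemannian surface of genus $g\ge2$ and area $A$ has a non-separating curve [Gr], and a null-homologous non-contractible curve [Sa], each of length $O(\sqrt{A/g}\log g)$. Theorem 1(a) turns these into homotopic walks of length $O(\sqrt{n/g}\log g)$. Conversely, Theorem 1(b) turns Hutchinson's bound into Gromov's.

## 4. Proof of Theorem 3

We combine two known ideas. One is cutting at every $k$-th breadth-first level, as in separator theorems [GHT]. The other is reading a pants decomposition from a sweep of the surface [HT, BaS, LY].

The *boundary curves* of a subgraph of $G$ are the boundary components of a thin neighbourhood of it. Each follows a facial walk of the subgraph and has the same length as that walk. It runs along each edge at most twice.

**Step 1: a cut graph.** Take a breadth-first spanning tree $T$ of $G$, and a spanning tree of $G^*$ that does not cross $T$. By Euler's formula, exactly $2g$ edges of $G$ are neither in $T$ nor crossed by the dual tree. Let $X$ consist of these edges and the at most $4g$ paths in $T$ from their ends to the root. This is the usual tree–cotree construction [Ep], and $S\setminus X$ is a disc.

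**Step 2: slabs.** The *level* of a triangle is the least distance from one of its vertices to the root. Levels of adjacent triangles differ by at most one.

Put $k=\lceil\sqrt{n/g}\,\rceil$. Given $j\in\{0,\dots,k-1\}$, place each triangle of level $h$ in *slab* number $\lfloor(h+j)/k\rfloor$. Let $Z$ be the set of edges that separate different slabs. Each edge belongs to $Z$ for at most one $j$. Choose $j$ so that $|Z|\le3n/(2k)$.

The *rank* of an edge is the smaller of the slab numbers of its two triangles. If an edge of $T$ joins depths $h$ and $h+1$, both its triangles have level $h$. Hence $X$ has at most $4gk+2g$ edges of any given rank.

Let $Y$ be the component of $X\cup Z$ containing $X$. It has two properties.

1. Every face of $Y$ is a disc, because $Y$ is connected and contains $X$.
2. Every boundary curve of $Y$ stays in one slab. Indeed, the edges of $G$ that it crosses touch $Y$ without belonging to $Y$, so they are not in $Z$.

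**Step 3: the sweep.** Call a vertex of $Y$ a *node* if its degree is not two or if it lies on an edge of $Z$. The nodes divide $Y$ into paths, possibly closed, which we call *branches*. All edges of a branch have the same rank, since the triangles around an interior vertex of a branch lie in one slab.

List the branches as $b_1,\dots,b_s$ by nondecreasing rank. Let $Y_t$ consist of all the nodes and $b_1,\dots,b_t$. Choose thin neighbourhoods $N_t$ of $Y_t$ with $N_{t-1}\subset\operatorname{int}N_t$.

The curves in $\partial N_0,\dots,\partial N_s$ are simple and disjoint, and they cut $S$ into discs, annuli and pairs of pants. Indeed, $N_0$ and $S\setminus N_s$ are unions of discs, and $N_t\setminus N_{t-1}$ is a union of annuli with one band attached.

While some piece is a disc or an annulus, erase a curve between it and another piece. Such a curve exists because $S$ is not a torus. Every piece remains a sphere with at most three holes, and has at least one hole because $S$ is not a sphere. We end with a pants decomposition. Its $3g-3$ curves are non-contractible.

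**Step 4: lengths.** Let $\gamma\subset\partial N_t$ be non-contractible, so that $t\ge1$. Let $i$ be the rank of $b_t$.

Suppose that $\gamma$ runs along an edge $e\notin Z$ of rank $i'<i$. By property 2, the boundary curve of $Y$ on the same side of $e$ stays in slab $i'$. All edges of its facial walk therefore have rank at most $i'$ and belong to $Y_t$. This walk is then also a facial walk of $Y_t$, namely the one that $\gamma$ follows. By property 1, $\gamma$ is contractible, a contradiction.

So $\gamma$ runs only along edges of $Z$ and edges of $X$ of rank $i$. Since $n\ge4g-2\ge3g$, its length is at most
$$2\,(|Z|+4gk+2g)\le11\sqrt{gn}+12g\le18\sqrt{gn}.$$

**Step 5: running time.** Finding $Y$ and its sorted branches takes $O(n)$ time. The graph $X$ has cycle rank $2g$ and at most one leaf, so $s=O(g+|Z|)=O(\sqrt{gn})$.

Treat each branch as one edge, and trace the facial walks of every $Y_t$ from scratch. This takes $O(s^2)=O(gn)$ time. Walks common to $Y_{t-1}$ and $Y_t$ bound annuli, and the other three bound the pair of pants. We thus obtain the adjacency graph of the pieces, which has size $O(s^2)$. Each erasure is a constant-time contraction in this graph.

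Finally, draw the surviving curves in increasing order of $t$, each farther from $Y$ than the earlier ones. Their total length is $O(g\sqrt{gn})=O(gn)$. ∎

## 5. Proof of Theorem 4

We first contract both maps so that they have few vertices. A drawing is then described by about $6g$ large integers, as multicurves are by Dehn–Thurston coordinates (compare [BFMT, Proposition 10]). Whether mirror images are identified affects the counts only by a factor of two.

**Lemma 5.** *Let $t\ge1$ be an integer. To each cubic map $B$ with $n$ vertices one can assign a map $B'$ with at most $n/t+1$ vertices, obtained by contracting a forest, such that*
$$\operatorname{cr}(A,B')\le3t\operatorname{cr}(A,B)\quad\text{for every map }A.$$
*Each $B'$ arises from at most $4^n$ such maps $B$.*

*Proof.* Root a spanning tree of $B$ at a leaf, so that each vertex has at most two children. Repeatedly cut off the subtree below a lowest vertex whose subtree has at least $t$ vertices. Together with the remainder, this partitions the vertices into at most $n/t+1$ trees, each with at most $2t-1$ vertices.

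A tree with $s$ vertices has $s+2\le3t$ other half-edges attached to it. Contract it by extending these half-edges side by side along the tree to one of its vertices. Each crossing with $A$ is replaced by at most $3t$ crossings.

Conversely, the number of ways to expand a vertex of degree $s+2$ into a plane cubic tree is a Catalan number, at most $4^s$. ∎

**Lemma 6.** *Let $A$ be a one-face map of positive genus with $a$ edges. Let $L$ and $D\ge3a+2r$ be nonnegative integers. The number of maps $B$ with at most $r$ vertices, at most $b$ edges, and $\operatorname{cr}(A,B)\le L$ is at most*
$$6^{2a+4b}\binom{2L+D}{D}.$$

*Proof.* Draw $B$ with as few crossings as possible and cut along $A$. We get a polygon with $2a$ sides, in which the edges of $B$ are cut into *segments*. Every component of this drawing reaches the boundary, because $B$ is connected and cellular. At most $r$ components contain vertices of $B$. In each of them, choose a tree that spans these vertices and includes exactly one segment ending on the boundary, its *stem*.

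We use a parenthesis code in the style of Walsh and Lehman [WL]. Walk around the polygon from a fixed corner, making a detour around each tree on reaching its stem. Write:

- `|` at the start of each side;
- `[` and `]` at the first and second passage along a tree segment;
- `(` and `)` at the first and second end of any other segment.

The square brackets determine the plane trees. The other segments are disjoint chords of the disc left by cutting along the trees, so the parentheses determine them. The gluing of the sides is fixed by $A$. Hence the word determines $B$.

Call each `|` and each complete detour a *block*. There are at most $2a+r$ blocks. The detours contain one letter per half-edge of $B$ and one more per stem. So the blocks have at most $2a+4b$ letters in all, and there are at most $6^{2a+4b}$ possible sequences of blocks.

Each block is followed by a possibly empty run of parentheses, which records consecutive crossings on one side. No run contains `()`. Such a pair would be a chord cutting off an empty half-disc, and pushing it across the side would remove two crossings. So each run consists of some closing parentheses followed by some opening ones. The runs are thus described by at most $2(2a+r)$ nonnegative integers with sum at most $2L$.

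Two sides that are glued together carry equally many crossings. For each edge of $A$, we may therefore omit one of the integers belonging to its two sides, and recover it from the others and the blocks. At most $3a+2r\le D$ integers remain, and they can be chosen in at most $\binom{2L+D}{D}$ ways. ∎

**Counting maps with few crossings.** Delete edges of $M$ until one face remains. Prune leaves, suppress vertices of degree two, and split vertices of degree above three inside tiny discs. None of this adds crossings. We obtain a cubic one-face map $A$, with $4g-2\le n$ vertices, such that $\operatorname{cr}(A,B)\le\operatorname{cr}(M,B)$ for all $B$.

Let $0<c<1/9$, $t=\lfloor\log g\rfloor$ and $r=\lfloor n/t\rfloor+1$. Call $B\in\mathcal S(g,n)$ *bad* if $\operatorname{cr}(M,B)\le c\,g^{4/3}/\log^2g$. Apply Lemma 5 to both $A$ and $B$. For bad $B$ this gives
$$\operatorname{cr}(A',B')\le9c\,g^{4/3}.$$

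The map $A'$ has one face and at most $r$ vertices, hence at most $2g+r$ edges. So Lemma 6 applies with $D=6g+5r$. Use $\binom ND\le(eN/D)^D$ and $r\log g=O(n)$. For $g$ large in terms of $c$, the number of bad maps is at most
$$2^{O(n)}\big(e(1+3c\,g^{1/3})\big)^{D}\le2^{O(n)}(9c\,g^{1/3})^{6g+5r}\le2^{O(n)}(9c)^{6g}g^{2g}.$$
The implied constants are absolute.

**Counting all maps.** By [WL], the number of rooted cubic one-face maps of genus $g$ is
$$\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}.$$
A map has $O(g)$ rootings, so Stirling's formula gives $|\mathcal S(g,4g-2)|\ge2^{-O(g)}g^{2g}$.

For larger even $n$, insert vertices into triangles of the dual triangulation until there are $n$ triangles. The original is a subgraph of the result, so this operation is at most $2^{3n/2}$-to-one. Hence $|\mathcal S(g,n)|\ge2^{-O(n)}g^{2g}$.

The fraction of bad maps is therefore at most $2^{O(Kg)}(9c)^{6g}$. This is at most $2^{-g}$ if $c$ is small enough in terms of $K$.

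**Equilateral surfaces.** Suppose $M$ is embedded with length $\ell$ in the surface of unit equilateral triangles. With an arbitrarily small increase in length, we may take the embedding to be polygonal and in general position.

For $0<\theta<1/2$, draw in each triangle the three segments on which a barycentric coordinate equals $\theta$. The union $U_\theta$ of all these segments contains a copy of $G^*$. To see this, pick on each edge one of the two points at distance $\theta$ from an end. In each triangle the three segments meet pairwise, so they contain a tripod joining the three picked points.

Each barycentric coordinate is $(2/\sqrt3)$-Lipschitz, so
$$\int_0^{1/2}\#(M\cap U_\theta)\,d\theta\le2\sqrt3\,\ell .$$
Some generic $\theta$ therefore gives $\operatorname{cr}(M,G^*)\le4\sqrt3\,\ell<7\ell$. This proves the last assertion of Theorem 4. ∎
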